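\documentclass[10pt]{article}
\usepackage[hmargin=0.9in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\def\cE{\mathcal E}\def\cF{\mathcal F}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}
\def\e{\varepsilon}\def\k{\kappa}\def\si{\sigma}\def\one{\mathbf 1}
\def\oF{\overline F}\def\uF{\underline F}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\pf}[1]{\medskip\noindent{\bf Proof of #1:}}
\newcommand{\step}[1]{\smallskip\noindent{\bf (#1)}}

\title{\bf Time-Consistent Evaluations without Domination,\\ Doubly Reflected BSDEs and Related Dynkin Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

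\begin{document}
\maketitle

\begin{abstract}
We consider an evaluation of bounded claims in a Brownian filtration that is time consistent, local, monotone and cash subadditive, has continuous price processes, and is continuous under bounded convergence. We assume no domination, convexity, translation invariance or strict monotonicity. We prove that its price processes are the unique bounded solutions of one doubly reflected backward stochastic differential equation (BSDE). The obstacles are the envelopes of the price processes. The generator is nonincreasing in $y$, has locally quadratic growth in $z$, and is integrated against a clock that may have a singular part. It is read in the sense of Filippov, and an example shows that this cannot be avoided. In particular, every such price is the hedging price of a game option.
\end{abstract}

\section{Introduction}

This paper asks which pricing rules come from a doubly reflected BSDE
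\begin{equation}\label{DR}
\left\{\begin{aligned}
&Y_t=\xi+\int_t^TF(s,Y_s,Z_s)\,dA_s+K_T-K_t-J_T+J_t-\int_t^TZ_s\,dB_s,\\
&L_t\le Y_t\le U_t,\qquad \int_0^T(Y_t-L_t)\,dK_t=\int_0^T(U_t-Y_t)\,dJ_t=0 ,
\end{aligned}\right.
\end{equation}
where $A$ is a continuous increasing process, the \emph{clock}. Bayraktar and Yao \cite{BY} solved \eqref{DR} with $A_t=t$ for integrable data, completely separated obstacles and generators monotone in $y$. They identified $Y$ with the value of a Dynkin game under a nonlinear evaluation. We prove a converse. We start from a pricing rule that satisfies five qualitative axioms, and we recover $L$, $U$, $A$ and $F$ from it.

A BSDE with a Lipschitz generator $g$ is well posed by Pardoux and Peng \cite{PP}, and its solution operators form the \emph{$g$-evaluation}. Whether every sufficiently regular time-consistent evaluation arises from a BSDE is a basic question of the theory; see \cite{CHMP,Peng,ICM}. Coquet, Hu, M\'emin and Peng \cite{CHMP} gave a positive answer for translation invariant expectations, and Peng \cite{Peng} for general evaluations. Both assume \emph{domination}: $\cE[\xi]-\cE[\eta]$ is at most the $g$-evaluation of $\xi-\eta$, for $g=\mu|z|$ and $g=\mu(|y|+|z|)$ respectively.

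Later work kept a form of domination and reached quadratic generators (Hu, Ma, Peng and Yao \cite{HMPY}), general filtrations (Cohen \cite{Cohen}), and uniformly continuous or locally Lipschitz generators (Zheng and Li \cite{ZL}, Zheng \cite{Z1,Z2}). The recent characterization through acceptance sets in \cite{FLRZ} also uses domination. Under convexity one can use duality instead, see \cite{DPR,DKRT}.

Reflected BSDEs, introduced by El Karoui et al.\ \cite{EKPPQ} and by Cvitani\'c and Karatzas \cite{CK}, lie outside these theorems. Their solution operators are not translation invariant, and with two obstacles they are not convex. They are not even strictly monotone, because a higher terminal payoff adds nothing to an option that is exercised at once. So Peng's domination fails. What remains is the \emph{cash subadditivity} of El Karoui and Ravanelli \cite{ER}: adding $m\ge0$ to the payoff adds at most $m$ to the price. Penner and R\'eveillac \cite{PR} used reflected BSDEs to construct convex examples with this property. A related representation for nonlinear semigroups generated by convex energies is due to Chill and Claus \cite{CC}.

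Our main result, Theorem \ref{main}, says that cash subadditivity and continuity already force equation \eqref{DR}. The axioms mention neither obstacles, nor semimartingales, nor any modulus of continuity. The flat-off conditions, the semimartingale property, the quadratic growth of the generator and a comparison principle are all conclusions.

The proof rests on one observation: a price process shifted downwards is a submartingale for the evaluation. We may therefore cut increments out of many price processes and glue them together at a lower level. Suppose that their drifts obeyed no common quadratic bound. Then we could glue a process that stays below a given level and falls arbitrarily far with probability close to one. This contradicts bounded convergence, and the argument also yields the semimartingale property.

We then read an upper and a lower generator off a countable family of price processes. A second gluing argument shows that every subsolution of the resulting equation lies below every supersolution. Finally, comparison with an explicit quadratic BSDE shows that the two generators are the semicontinuous envelopes of a single function.

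Several ideas are borrowed. Pasting local solutions goes back to Hamad\`ene and Hassani \cite{HH} and is used in \cite{BY}. Solutions that need not be global semimartingales were studied by Klimsiak \cite{Kl}. Keeping only the favourable increments of a process is familiar from proofs of the Bichteler--Dellacherie theorem such as \cite{BSV}. Building an integrand from a countable dense family is classical \cite{HU}, and testing a generator with short contracts comes from \cite{BCHMP}. Lemma \ref{stab} is a form of the stability results of \cite{Ko,BE}.

Section \ref{s1} gives the definitions and Section \ref{s2} the main result. The obstacles are constructed in Section \ref{s3}, the quadratic bounds in Section \ref{s4} and the generator in Section \ref{s5}. The proofs are collected in Section \ref{s6}, apart from two technical lemmas proved in the Appendix.

\subsection{Notation and Definitions}\label{s1}

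Fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $B$ with augmented filtration $(\cF_t)$. Stopping times take values in $[0,T]$. In this filtration all stopping times are predictable and all martingales are stochastic integrals of $B$. We identify random sets that differ by an evanescent set. An increasing sequence of stopping times is \emph{stationary} if it is a.s.\ eventually constant. A \emph{contract} $(\tau,\xi)$ consists of a stopping time $\tau$, its maturity, and a payoff $\xi\in L^\infty(\cF_\tau)$.

\begin{deff}
An \emph{evaluation} is a family of maps $\cE_{\si,\tau}:L^\infty(\cF_\tau)\to L^\infty(\cF_\si)$, indexed by stopping times $\si\le\tau$, such that $\cE_{\si,\tau}[0]=0$ and the following hold.

\smallskip\noindent{\bf (E1)} \emph{Time consistency.} $\cE_{\nu,\si}[\cE_{\si,\tau}[\xi]]=\cE_{\nu,\tau}[\xi]$ for $\nu\le\si\le\tau$.

\smallskip\noindent{\bf (E2)} \emph{Zero-one law.} If $(\tau,\xi)=(\tau',\xi')$ on $H\in\cF_\si$, then $\cE_{\si,\tau}[\xi]=\cE_{\si,\tau'}[\xi']$ on $H$.

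\smallskip\noindent{\bf (E3)} \emph{Monotonicity and cash subadditivity.} If $\xi\le\eta+m$ for a constant $m\ge0$, then $\cE_{\si,\tau}[\xi]\le\cE_{\si,\tau}[\eta]+m$.

\smallskip\noindent{\bf (E4)} \emph{Continuous prices.} Each contract has a continuous adapted \emph{price process} $Y$, with $Y_\si=\cE_{\si,\tau}[\xi]$ for all $\si\le\tau$.

\smallskip\noindent{\bf (E5)} \emph{Bounded convergence.} If $\P(\tau_n\ne\tau)\to0$, $\sup_n\|\xi_n\|_\infty<\infty$ and $\xi_n\to\xi$ in probability, then $\cE_{\si,\tau_n}[\xi_n]\to\cE_{\si,\tau}[\xi]$ in probability.
\end{deff}

We do not require $\cE_{\tau,\tau}$ to be the identity. By (E2) and uniform approximation, (E3) also holds for bounded $\cF_\si$-measurable $m\ge0$. Price processes are bounded. We extend them as constants after maturity, but statements about their dynamics refer to times before maturity.

An \emph{open set} is a predictable subset of $(0,T)\times\Omega$ with open sections. A \emph{window} in an open set $G$ is a stochastic interval $[\si,\tau]$ that is contained in $G$ on the event $\{\si<\tau\}$. Statements about a window refer to this event. A continuous adapted process $Y$ is a \emph{semimartingale on $G$} if $Y_{\cdot\wedge\tau}-Y_{\cdot\wedge\si}$ is a semimartingale for every window in $G$. We then write
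\[dY=-dV+Z\,dB\quad\text{on }G,\]
where $Z$ is predictable and $dV$ is a diffuse signed random measure, finite on compact subsets of $G$.

\begin{deff}
\emph{Characteristics} $(L,U,A,F)$ consist of the following.

\smallskip\noindent{\bf (C1)} Predictable extended real processes $L\le0\le U$ on $[0,T)$, with $L$ upper and $U$ lower semicontinuous. The \emph{strip} is $\{(s,y):0<s<T,\ L_s<y<U_s\}$.

\smallskip\noindent{\bf (C2)} A continuous adapted increasing process $A$ such that $ds=a_s\,dA_s$ for a predictable process $a\ge0$.

\smallskip\noindent{\bf (C3)} A real function $F(s,\omega,y,z)$, defined for $(s,y)$ in the strip and $z\in\R^d$. It is nonincreasing in $y$, and independent of $z$ where $a_s=0$. The function $F$ and its upper and lower semicontinuous envelopes $F^*$, $F_*$ in $(y,z)$ are predictable$\,\otimes\,$Borel measurable.

\smallskip\noindent{\bf (C4)} Almost surely, for each compact subset of the strip there are $\k<\infty$ and $h\in L^1(dA)$ such that $|F(s,y,z)|\le h_s+\k a_s|z|^2$ on that subset.
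\end{deff}

Thus $F\,dA=g(s,y,z)\,ds+f(s,y)\,dA^{\rm sing}$, where $g$ and $f$ are nonincreasing in $y$ and $g$ has locally quadratic growth in $z$.

\begin{deff}\label{sol}
Let $Y$ be a bounded continuous adapted process on $[\nu,\theta]$. It is a \emph{subsolution} if, on $(\nu,\theta)$, it satisfies $Y\le U$, is a semimartingale on $\{Y>L\}$, and
\[dV\le F^*(s,y,Z_s)\,dA_s\quad\text{on }\{L<y<Y\},\qquad y\in\mathbb Q .\]
It is a \emph{supersolution} if, on $(\nu,\theta)$, it satisfies $Y\ge L$, is a semimartingale on $\{Y<U\}$, and
\[dV\ge F_*(s,y,Z_s)\,dA_s\quad\text{on }\{Y<y<U\},\qquad y\in\mathbb Q .\]
It is a \emph{solution} if it is both.
\end{deff}

\begin{rem}
Take the Lebesgue decomposition of $dV$ with respect to $dA$. It shows that $Y$ is a solution if and only if $L\le Y\le U$ and, on $\{L<U\}$,
\[dY=-v\,dA-dK+dJ+Z\,dB,\qquad F_*(s,Y_s,Z_s)\le v_s\le F^*(s,Y_s,Z_s),\]
with $dK\ge0$ carried by $\{Y=L\}$ and $dJ\ge0$ carried by $\{Y=U\}$. Here $F_*$ at $y=L_s$ and $F^*$ at $y=U_s$ are the limits from inside the strip, and the other bound is dropped at these points. This is \eqref{DR}, with Filippov's convention \cite{Fi} at the discontinuities of $F$. On $\{L=U\}$ one simply has $Y=0$.
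\end{rem}

\section{Main Result: Evaluations, Doubly Reflected BSDEs and Dynkin Games}\label{s2}

\begin{thm}\label{main}
For every evaluation $\cE$ there are characteristics $(L,U,A,F)$ with the following properties.

\smallskip\noindent$(1)$ The price process of every contract $(\tau,\xi)$ is a solution on $[0,\tau]$.

\smallskip\noindent$(2)$ If $W$ is a subsolution and $W'$ a supersolution on $[\nu,\theta]$ with $W_\theta\le W'_\theta$, then $W\le W'$ on $[\nu,\theta]$. In particular, the price process of $(\tau,\xi)$ is the unique solution with terminal value $\cE_{\tau,\tau}[\xi]$.

\smallskip\noindent$(3)$ One has $\cE_{\tau,\tau}[\xi]=\xi$ on $\{\tau<T,\ L_\tau\le\xi\le U_\tau\}$. Where $0<\tau<T$ and $L,U$ are left-continuous at $\tau$, one has $\cE_{\tau,\tau}[\xi]=(\xi\vee L_\tau)\wedge U_\tau$.

\smallskip\noindent$(4)$ $L$ is the largest process below all price processes, and $U$ is the smallest process above them. If $(L,U,A',F')$ also satisfies $(1)$ and $(2)$, then $(F')^*dA'=F^*dA$ and $(F')_*\,dA'=F_*\,dA$, for all $(y,z)$ simultaneously.
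\end{thm}

The theorem turns every price into the value of a game option in the sense of Kifer \cite{Ki}. Let $(\theta,\xi)$ be a contract with $\cE_{\theta,\theta}[\xi]=\xi$, and let $\nu\le\theta$. The holder may stop and receive $L$, the writer may stop and pay $U$, and $\xi$ is paid at $\theta$ if nobody has stopped.

A \emph{writer's hedge} is a stopping time $\gamma\in[\nu,\theta]$ with a supersolution $W$ on $[\nu,\gamma]$ such that $W<U$ on $[\nu,\gamma)$ and $W_\gamma\ge\one_{\{\gamma<\theta\}}U_\gamma+\one_{\{\gamma=\theta\}}\xi$. So $W$ is a wealth process with consumption that covers the payoff whenever the holder stops. Symmetrically, a \emph{holder's hedge} is a stopping time $\tau\in[\nu,\theta]$ with a subsolution $W$ on $[\nu,\tau]$ such that $W>L$ on $[\nu,\tau)$ and $W_\tau\le\one_{\{\tau<\theta\}}L_\tau+\one_{\{\tau=\theta\}}\xi$.

\begin{cor}\label{game}
The price process $Y$ of $(\theta,\xi)$ satisfies
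\[Y_\nu=\min\{W_\nu:(\gamma,W)\text{ is a writer's hedge}\}=\max\{W_\nu:(\tau,W)\text{ is a holder's hedge}\}.\]
The extrema are attained by $W=Y$ with $\gamma^*=\inf\{s\ge\nu:Y_s=U_s\}\wedge\theta$ and $\tau^*=\inf\{s\ge\nu:Y_s=L_s\}\wedge\theta$.
\end{cor}

The generator need not be continuous in $z$, even when there are no obstacles.

\begin{prop}\label{ex}
For $d=1$ there is a translation invariant evaluation for which both $0$ and $\int_0^\cdot\one_{\{B_s>0\}}ds$ are price processes. Hence $L=-\infty$, $U=\infty$, and a.e.\ on $\{B_s>0\}$ one has $F^*(s,y,0)\ge0$ and $F_*(s,y,0)\le-a_s$ for all $y$.
\end{prop}

\begin{rem}
(1) Let $g$ be Lipschitz and nonincreasing in $y$ with $g(t,0,0)=0$, and let $L\le0\le U$ be bounded and continuous. The solution operators of the classical equation, applied to $(\xi\vee L_\tau)\wedge U_\tau$, form an evaluation. This follows from the comparison theorem and the $L^2$ estimate.

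\smallskip\noindent(2) The evaluation $\E[(\xi^+)^2|\cF_\si]^{1/2}$ has $L=0$, $U=\infty$ and generator $|z|^2/(2y)$. So the bound (C4) can only be local. If $\ell$ is a Brownian local time, the evaluation $\E[e^{\ell_\si-\ell_\tau}\xi|\cF_\si]$ needs a singular clock.

\smallskip\noindent(3) The condition $\cE[0]=0$ is a normalization. Without it, fix a price process $X$ of maturity $T$ and apply the theorem to $\xi\mapsto\cE_{\si,\tau}[X_\tau+\xi]-X_\si$. Likewise, a monotonicity constant $\lambda>0$ as in \cite{BY} is removed by passing to $e^{\lambda\si}\cE_{\si,\tau}[e^{-\lambda\tau}\xi]$.

\smallskip\noindent(4) Suppose that $\cE$ extends to integrable claims, keeping (E1) and (E4). A price process stopped when $|Y|$ reaches $n>|Y_0|$ is the price process of a bounded contract. So the same equation governs the prices of all integrable claims.

\smallskip\noindent(5) Suppose that, for any two price processes, $(Y-Y')^+$ is a submartingale under some measure whose Girsanov kernel is bounded by $\mu$. In the notation of Section \ref{s5}, this gives $v^i-v^j\le\mu a|Z^i-Z^j|$ on $\{Y^i>Y^j\}$. By \eqref{defF}, $|F(s,y,z)-F(s,y,z')|\le\mu a_s|z-z'|$. So the generator is then Lipschitz in $z$ and monotone in $y$, as in \cite{BY}.

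\smallskip\noindent(6) We do not treat prices with jumps. Nor do we give a criterion on a prescribed $F$ for its equation to be well posed.
\end{rem}

\section{Pasting and the Obstacles}\label{s3}

From now on $\cE$ is a fixed evaluation. The maps $\xi\mapsto-\cE_{\si,\tau}[-\xi]$ also form an evaluation, so each one-sided statement below has a mirror image.

\begin{lemm}\label{win}
$(1)$ Every open set is the union of the interiors of countably many of its windows $[r,\tau]$, with $r$ rational. One may require finitely many given continuous adapted processes to oscillate by at most $\e$ on each window.

\smallskip\noindent$(2)$ Let a window $[\si,\tau]$ be covered by the interiors of windows $I_1,I_2,\dots$. Then there are a stationary sequence $\si=\si_0\le\si_1\le\cdots$ with limit $\tau$ and $\cF_{\si_k}$-measurable indices $m_k$ such that $[\si_k,\si_{k+1}]\subset I_{m_k}$ on $\{\si_k<\tau\}$.

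\smallskip\noindent$(3)$ A semimartingale on each of countably many open sets is a semimartingale on their union.
\end{lemm}

\begin{lemm}\label{glue}
Let $W$ be bounded, continuous and adapted, and let $(\si_k)$ be stationary with limit $\tau$. Suppose that
\begin{equation}\label{step}
W_{\si_k}\le\cE_{\si_k,\si_{k+1}}[W_{\si_{k+1}}]\quad\text{on }\{\si_k<\si_{k+1}\},\qquad k\ge0 .
\end{equation}
Then $W_{\si_0}\le\cE_{\si_0,\tau}[W_\tau]$ on $\{\si_0<\tau\}$.

Condition \eqref{step} holds if $\{\si_k<\si_{k+1}\}$ is covered by countably many events of $\cF_{\si_k}$, on each of which $W$ has on $[\si_k,\si_{k+1}]$ the increments of a price process $Y$ with maturity at least $\si_{k+1}$ and $Y_{\si_k}\ge W_{\si_k}$.
\end{lemm}

The space of $\cF_T$-measurable random elements of $[0,T]\times C[0,T]$ is separable for convergence in probability. So we can fix price processes $Y^i$, $i\ge0$, with maturities $\tau_i$, such that the pairs $(\tau_i,Y^i)$ are dense among all such pairs. We take $(\tau_0,Y^0)=(T,0)$ and define
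\[L_s:=\inf\{Y^i_s:\tau_i>s\},\qquad U_s:=\sup\{Y^i_s:\tau_i>s\},\qquad s\in[0,T).\]
These processes satisfy (C1).

\begin{prop}\label{env}
$(1)$ Every price process lies between $L$ and $U$ before its maturity.

\smallskip\noindent$(2)$ Almost surely, for all $s<T$ the closure of $\{Y^i_s:\tau_i>s\}$ contains $(L_s,U_s)$.

\smallskip\noindent$(3)$ For every contract, $\xi\wedge U_\tau\le\cE_{\tau,\tau}[\xi]\le\xi\vee L_\tau$ on $\{\tau<T\}$.
\end{prop}

\section{The Semimartingale Property and Quadratic Bounds}\label{s4}

The next result takes the place of domination. Its bounds do not depend on the price process.

\begin{prop}\label{quad}
Every price process is a semimartingale on $\{L<U\}$ before its maturity. For each rational $y$, the set $\{L<y<U\}$ is a countable union of open sets $O$ with the following property. There are a constant $\k>0$ and a continuous adapted increasing process $C$ such that every price process $Y$ satisfies
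\begin{equation}\label{bound}
dV\le dC+\k|Z|^2ds\ \text{ on }O\cap\{Y>y\},\qquad dV\ge-dC-\k|Z|^2ds\ \text{ on }O\cap\{Y<y\}.
\end{equation}
\end{prop}

We fix such a family for each rational $y$ and call its members \emph{control sets of level $y$}.

\section{The Generator and a Comparison Result}\label{s5}

Write $dY^i=-dV^i+Z^idB$ on $\{L<U,\ s<\tau_i\}$, and cover this set by countably many windows. Let $C^1,C^2,\dots$ list the variation processes of all the $V^i$ on these windows and the processes $C$ of all control sets. Choose $\beta_n>0$ with $\P(\beta_nC^n_T>2^{-n})<2^{-n}$ and put
\[A_s:=s+\sum_n\beta_nC^n_s .\]
The series converges uniformly a.s., so (C2) holds. There are predictable densities with $dV^i=v^i\,dA$. For $(s,y)$ in the strip, define
\begin{equation}\label{defF}
\begin{aligned}
\oF(s,y,z)&:=\inf_n\,\sup\big\{v^i_s:\ \tau_i>s,\ Y^i_s>y-\tfrac1n,\ a_s|Z^i_s-z|<\tfrac1n\big\},\\
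\uF(s,y,z)&:=\sup_n\,\inf\big\{v^i_s:\ \tau_i>s,\ Y^i_s<y+\tfrac1n,\ a_s|Z^i_s-z|<\tfrac1n\big\}.
\end{aligned}
\end{equation}
Both functions are measurable, nonincreasing in $y$, and independent of $z$ where $a_s=0$. In $(y,z)$, $\oF$ is upper and $\uF$ is lower semicontinuous. In particular $\oF$ is left-continuous in $y$.

Below, ``null'' and ``a.e.''\ refer to $dA\otimes d\P$ unless stated otherwise. On a control set of level $y_0$, with $dC=h\,dA$, \eqref{bound} gives a.e.
\begin{equation}\label{boundF}
\oF(s,y,z)\le h_s+\k a_s|z|^2\ \text{ for }y>y_0,\qquad \uF(s,y,z)\ge-h_s-\k a_s|z|^2\ \text{ for }y<y_0 .
\end{equation}
In this section, subsolutions and supersolutions are defined with $\oF$ and $\uF$ in place of $F^*$ and $F_*$.

\begin{prop}\label{price}
Every price process $Y$ is a solution. Moreover, $ds\otimes d\P$-a.e.\ on $\{Y>L\}$, the point $(Y_s,Z_s)$ lies in the closure of $\{(Y^i_s,Z^i_s):\tau_i>s\}$.
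\end{prop}

To reach all values of $z$, we track a given process by short contracts. Let $y_1<y_2$ be rational. Let $[r,\tau]$ be a window in the intersection of two control sets of levels $y_1$ and $y_2$. Let $C$ and $\k$ be the sums of their data, and assume $C_\tau-C_r\le1$. Let $dW=-dV+Z\,dB$ on $[r,\tau]$, where $Z$ is bounded, $V$ has variation at most $1$, and $W$ stays in a fixed compact subinterval of $(y_1,y_2)$. Put $\si_0=r$ and
\[\si_{k+1}:=\inf\{s\ge\si_k:|W_s-W_{\si_k}|+C_s-C_{\si_k}\ge\e\}\wedge\tau .\]
On $[\si_k,\si_{k+1})$ let $Y^\e$ be the price process of $(\si_{k+1},W_{\si_{k+1}})$, with decomposition $-dV^\e+Z^\e dB$.

\begin{lemm}\label{track}
For small $\e$ one has $|Y^\e-W|\le3\e$. Moreover $\E\int_r^\tau|Z^\e_s-Z_s|^2ds\to0$ as $\e\to0$.
\end{lemm}

\begin{prop}\label{finite}
Outside a predictable null set, $\uF\le\oF$ and both functions obey the bound in {\rm(C4)}.
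\end{prop}

On this null set, and on the one in Proposition \ref{one}, we redefine $\oF=\uF=0$.

\begin{prop}\label{comp}
If $W$ is a subsolution and $W'$ a supersolution on $[\nu,\theta]$ with $W_\theta\le W'_\theta$, then $W\le W'$ on $[\nu,\theta]$.
\end{prop}

\begin{prop}\label{one}
Outside a predictable null set, $\uF$ is the lower semicontinuous envelope of $\oF$.
\end{prop}

\section{Proofs}\label{s6}

\subsection{Proofs of the results in Sections \ref{s3} and \ref{s4}}

\pf{Lemma \ref{glue}} Let $Y$ be the price process of $(\si_2,W_{\si_2})$. We have $\cE_{\si_1,\si_1}[W_{\si_1}]\le Y_{\si_1}$. On $\{\si_1<\si_2\}$ this holds because $W_{\si_1}\le Y_{\si_1}=\cE_{\si_1,\si_1}[Y_{\si_1}]$. On $\{\si_1=\si_2\}$ it holds by (E2). Applying $\cE_{\si_0,\si_1}$ gives $\cE_{\si_0,\si_1}[W_{\si_1}]\le Y_{\si_0}$. Hence $W_{\si_0}\le Y_{\si_0}$ on $\{\si_0<\si_1\}$. On $\{\si_0=\si_1<\si_2\}$ the same inequality is \eqref{step}.

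By induction, $W_{\si_0}\le\cE_{\si_0,\si_k}[W_{\si_k}]$ on $\{\si_0<\si_k\}$, and (E5) lets us pass to the limit. The last assertion is (E2) and (E3) with $m=(Y_{\si_k}-W_{\si_k})^+$. \qed

\pf{Proposition \ref{env}} (1) The pair $(\tau,Y)$ is the a.s.\ limit of a sequence $(\tau_{i_n},Y^{i_n})$. If $s<\tau$, then $s<\tau_{i_n}$ eventually.

(2) Given $i,j$, put $\tau=\tau_i\wedge\tau_j$. For rational $q\in[0,1]$ let $Y^{(q)}$ be the price process of $(\tau,(1-q)Y^i_\tau+qY^j_\tau)$. By (E3), $q\mapsto Y^{(q)}_s$ is Lipschitz, uniformly in $(s,\omega)$. It joins $Y^i_s$ to $Y^j_s$ when $s<\tau$. Each $Y^{(q)}$ is a limit as in (1), and the claim follows.

(3) On $\{\tau<\tau_i\}$ the map $\cE_{\tau,\tau}$ fixes $Y^i_\tau$. Hence (E3), with $m=(\xi-Y^i_\tau)^\pm$, gives $\xi\wedge Y^i_\tau\le\cE_{\tau,\tau}[\xi]\le\xi\vee Y^i_\tau$ there. Optimize over $i$. \qed

\pf{Proposition \ref{quad}} Fix rationals $x<y$ and put $\e=(y-x)/4$. By Lemma \ref{win}, the set $\{L<x,\ y<U\}$ is covered by the interiors of countably many windows $[r,\tau]$ of the following kind: for two fixed indices $i,j$,
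\[\tau<\tau_i\wedge\tau_j,\qquad Y^j<x\ \text{ and }\ Y^i>y\ \text{ on }[r,\tau],\qquad Y^i\text{ oscillates by at most }\e\text{ on }[r,\tau].\]
We fix one such window in parts (1)--(3).

\step{1} {\it A family of submartingales.} A \emph{move} consists of stopping times $r\le\si\le\rho\le\tau$ and a price process $Y$ of maturity $\rho$ such that, on $\{\si<\rho\}$,
\[Y_s\ge y\quad\text{and}\quad|\Delta_s|\le\e\quad\text{for }s\in[\si,\rho],\qquad\text{where }\ \Delta_s:=(Y-Y^i)_s-(Y-Y^i)_\si .\]
For an integer $\k\ge1$, the \emph{defect} of the move is
\[\delta:=\Big(-\frac1\k\log\E\big[e^{\k\Delta_\rho}\big|\cF_\si\big]\Big)^+ .\]
A \emph{plan from $\si$} is a finite sequence of moves with $\si\le\si_1\le\rho_1\le\si_2\le\cdots$. Let $D$ be the sum of their defects, and define
\[N^\k_\si:=\essinf_{\text{plans from }\si}\E\big[e^{-D}\big|\cF_\si\big]\in[0,1],\qquad r\le\si\le\tau .\]
By (E2), two plans from $\si$ can be mixed along an event of $\cF_\si$. So the family under the infimum is directed downwards, and $N^\k_\si=N^\k_{\si'}$ on $\{\si=\si'\}$. A move can be followed by any plan from its end. Hence every move satisfies
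\begin{equation}\label{dpp}
N^\k_\si\le e^{-\delta}\,\E[N^\k_\rho|\cF_\si].
\end{equation}
A plan from $\rho$ is also a plan from any $\si\le\rho$, so $N^\k_\si\le\E[N^\k_\rho|\cF_\si]$ always.

A bounded family with these properties is aggregated by an optional process \cite{DL}. By Mertens' decomposition \cite[Appendix I]{DM}, this process $N^\k$ is the sum of a martingale and a predictable increasing process $S^\k$, which need not be right-continuous. The martingale is continuous, so $N^\k_{s-}\le N^\k_s\le N^\k_{s+}$. Therefore
\[O_\k:=\{r<s<\tau:\ N^\k_{s-}>1/\k\}\]
is an open set. By Jensen's inequality the defects decrease with $\k$, so $N^\k$ increases with $\k$.

\step{2} {\it The sets $O_\k$ cover $(r,\tau)$.} Suppose not. The section theorem gives a stopping time $\vartheta\in[r,\tau]$ and an event $G\in\cF_\vartheta$ of positive probability on which $r<\vartheta<\tau$ and $N^\k_{\vartheta-}=0$ for all $\k$. Take stopping times $\vartheta_m\ge r$ increasing to $\vartheta$, with $\vartheta_m<\vartheta$ on $G$.

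Let $\widehat Y$ be the price process of the contract $(\tau,\xi)$ with $\xi:=\one_GY^j_\tau+\one_{G^c}\,y$. By (E2), $\widehat Y_\vartheta=Y^j_\vartheta<x$ on $G$. Since $\widehat Y$ is continuous, we can fix $\si=\vartheta_{m_0}$ such that
\begin{equation}\label{contra}
\P\big(\si<\tau,\ \cE_{\si,\tau}[\xi]<x\big)>0 .
\end{equation}

Fix $\k$. Any plan from $\vartheta_m$ satisfies
\[\E[e^{-D}\one_G]\le\E\big[\E[e^{-D}|\cF_{\vartheta_m}]\one_G\big]+\E\big|\one_G-\P(G|\cF_{\vartheta_m})\big| .\]
The last term tends to $0$ because martingales are continuous. Also $\E[N^\k_{\vartheta_m}\one_G]\to0$. So there is a plan from $\si$ whose total defect $D^\k$ satisfies $\E[e^{-D^\k}\one_G]\le1/\k$.

We cancel each move of this plan on the event where its defect vanishes, which does not change $D^\k$. Each move then satisfies $\E[e^{\k(\Delta_\rho+\delta)}|\cF_{\si_n}]=1$, where $\si_n$ is its starting time. So the successive products of these factors form a martingale.

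Let $X^\k$ be the continuous process that starts at $0$ at time $\si$, has the increments of $\Delta$ during each move, and is constant between moves. Apply the maximal inequality to the martingale above, and recall that $|\Delta|\le\e$. With probability at least $1-e^{-\k\e}$,
\begin{equation}\label{fall}
X^\k<2\e\ \text{ on }[\si,\tau]\qquad\text{and}\qquad X^\k_\tau<\e-D^\k .
\end{equation}
Put $\pi_\k:=\inf\{s\ge\si:X^\k_s\ge2\e\}\wedge\tau$ and $W^\k:=x+Y^i-Y^i_\si+X^\k$. On $[\si,\pi_\k]$ we have $W^\k\le x+3\e<y$. During a move, $W^\k$ has the increments of the price process of that move. Between moves it has those of $Y^i$. All these price processes are at least $y$, so Lemma \ref{glue} gives
\[x\le\cE_{\si,\pi_\k}[W^\k_{\pi_\k}]\le\cE_{\si,\pi_\k}[\xi_\k]\quad\text{on }\{\si<\tau\},\]
where $\xi_\k:=\xi$ on $\{\pi_\k=\tau,\ W^\k_\tau\le\xi\}$ and $\xi_\k:=y$ elsewhere.

As $\k\to\infty$, $D^\k\to\infty$ in probability on $G$. By \eqref{fall}, $\P(\pi_\k\ne\tau)\to0$ and $\P(\xi_\k\ne\xi)\to0$. Then (E5) gives $x\le\cE_{\si,\tau}[\xi]$ on $\{\si<\tau\}$, which contradicts \eqref{contra}.

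\step{3} {\it A bound for $Y-Y^i$.} Let $Y$ be a price process. Take a window in $O_\k\cap\{Y>y\}$, before the maturity of $Y$, on which $Y-Y^i$ oscillates by at most $\e$. Let $Q$ be $e^{\k(Y-Y^i)}$ divided by its value at the start of the window, so that $e^{-\k\e}\le Q\le e^{\k\e}$.

Each subwindow $[\si,\rho]$ defines a move. Use \eqref{dpp}, the inequality $u^\k\ge1-\k(1-u)$, and $N^\k_\si>1/\k$. They give
\[\frac{\E[Q_\rho|\cF_\si]}{Q_\si}\ge e^{-\k\delta}\ge\Big(\frac{N^\k_\si}{\E[N^\k_\rho|\cF_\si]}\Big)^\k\ge1-\k^2\,\E[N^\k_\rho-N^\k_\si|\cF_\si].\]
Hence $Q+\k^2e^{\k\e}N^\k$ is a submartingale along the stopping times of the window. By Mertens' decomposition, $Q$ is a continuous semimartingale there. Its drift is at least $-\k^2e^{\k\e}dS^{\k,c}$, where $S^{\k,c}$ is the continuous part of $S^\k$.

By It\^o's formula and Lemma \ref{win}, $Y-Y^i$ is a semimartingale on $O_\k\cap\{Y>y\}$. Its decomposition $-d\Gamma+\zeta\,dB$ satisfies
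\begin{equation}\label{rel}
d\Gamma\le\k e^{2\k\e}\,dS^{\k,c}+\tfrac\k2|\zeta|^2ds .
\end{equation}

\step{4} {\it Conclusion.} Let $Y,Y'$ be price processes. Subtract the conclusions of part (3) for $Y$ and $Y'$, and let $x$, $y$, the window and $\k$ vary. This shows that $Y-Y'$ is a semimartingale on $\{Y>L,\ Y'>L\}$. By symmetry it is one on $\{Y<U,\ Y'<U\}$.

So $Y-Y^k$ is a semimartingale on $\{L<Y^k<U,\ s<\tau_k\}$. The same holds for $0-Y^k$, hence for $Y$. These sets cover $\{L<U\}$ by Proposition \ref{env}(2). This proves the first assertion.

Now \eqref{rel} gives, on $O_\k\cap\{Y>y\}$,
\[dV\le|dV^i|+\k|Z^i|^2ds+\k e^{2\k\e}dS^{\k,c}+\k|Z|^2ds .\]
The first three terms, restricted to $[r,\tau]$, define $dC$. This is the first bound in \eqref{bound}. The second follows by symmetry, and we intersect the two covers. \qed

\subsection{Proofs of the results in Section \ref{s5}}

\pf{Proposition \ref{price}} Let $Y$ have maturity $\tau$, and let $(\tau_{i_n},Y^{i_n})\to(\tau,Y)$ a.s. Fix a rational $y$. The set $\{L<y<Y,\ s<\tau\}$ is covered by the open sets
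\[O\cap\Big\{s<\inf_{n\ge N}\tau_{i_n},\ \ \inf_{n\ge N}Y^{i_n}_s>y,\ \ \sup_{n\ge N}|Y^{i_n}_s|<N\Big\},\]
where $N\ge1$ and $O$ is a control set of a level $y_0<y$. Take a window in one of them on which $C$ increases by at most $1$.

Lemma \ref{stab} applies on this window. Along a subsequence, a.s., the increments of $V^{i_n}$ converge uniformly to those of $V$, $Z^{i_n}\to Z$ $ds$-a.e., and $\sup_n|Z^{i_n}|^2$ is $ds$-integrable. This proves the second assertion.

By \eqref{defF}, $dV^{i_n}\le\oF(s,y,Z^{i_n})\,dA$ on the window. The function $\oF$ is upper semicontinuous, is independent of $z$ where $a=0$, and obeys \eqref{boundF}. Fatou's lemma therefore gives $dV\le\oF(s,y,Z)\,dA$. With Propositions \ref{env} and \ref{quad}, this shows that $Y$ is a subsolution. By symmetry it is a supersolution. \qed

\pf{Lemma \ref{track}} The sequence $(\si_k)$ is stationary by uniform continuity. Fix $k$ and let $Y$ be the price process of $(\si_{k+1},W_{\si_{k+1}})$. Proposition \ref{env}(3) gives $Y_{\si_{k+1}}=W_{\si_{k+1}}$.

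By \eqref{bound}, $e^{2\k(Y+C-C_r)}$ is a bounded submartingale as long as $Y>y_1$. Start it at a stopping time in $[\si_k,\si_{k+1}]$, and stop it when $Y\le W_{\si_k}$ or at $\si_{k+1}$. This gives $Y\le W_{\si_k}+2\e$. The lower bound is symmetric, so $R:=Y-W$ satisfies $|R|\le3\e$.

For small $\e$ we thus have $y_1<Y<y_2$, and both bounds in \eqref{bound} apply. Apply It\^o's formula to $R^2$, localize, and use $R_{\si_{k+1}}=0$ and $|Z^\e|^2\le2|Z^\e-Z|^2+2|Z|^2$. We obtain
\[(1-12\e\k)\,\E\int_{\si_k}^{\si_{k+1}}|Z^\e-Z|^2ds\le6\e\,\E\int_{\si_k}^{\si_{k+1}}\big(|dV|+dC+2\k|Z|^2ds\big).\]
Sum over $k$ and let $\e\to0$. \qed

\pf{Proposition \ref{finite}} Fix rationals $y_1<y_2$ and $z\in\mathbb Q^d$. Apply Lemma \ref{track} to $W=\frac12(y_1+y_2)+z\cdot(B-B_r)$, on countably many short windows covering $\{L<y_1,\ y_2<U\}$. Along a subsequence, $(Y^\e,Z^\e)\to(W,z)$ $ds\otimes d\P$-a.e. By Proposition \ref{price}, the closure of $\{(Y^i_s,Z^i_s):\tau_i>s\}$ meets $[y_1,y_2]\times\{z\}$ at $ds\otimes d\P$-a.e.\ point of this set.

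Hence this closure contains $(L_s,U_s)\times\R^d$ a.e.\ on $\{a>0\}$. On $\{a=0\}$ we use Proposition \ref{env}(2) instead. In both cases, for each $(y,z)$ there are indices with $(Y^{i_n}_s,a_sZ^{i_n}_s)\to(y,a_sz)$. Therefore
\[\uF(s,y,z)\le\liminf_nv^{i_n}_s\le\limsup_nv^{i_n}_s\le\oF(s,y,z).\]
Now \eqref{boundF} bounds both functions on $(O_1\cap O_2)\times(y_1,y_2)$ whenever $O_1,O_2$ are control sets of levels $y_1,y_2$. Finitely many such products cover a compact subset of the strip. \qed

\pf{Proposition \ref{comp}} Fix $\eta>0$ and put $G:=\{\nu<s<\theta:W_s>L_s\}$.

\step{1} {\it We show that every window $[\si,\tau]$ in $G$ satisfies}
\begin{equation}\label{sub}
W_\si-\eta\le\cE_{\si,\tau}[W_\tau-\eta]\quad\text{on }\{\si<\tau\}.
\end{equation}
Since $W\le U$, the open sets $G_i:=G\cap\{s<\tau_i,\ Y^i>L\vee(W-\eta/2)\}$ cover $G$. By Lemmas \ref{win} and \ref{glue}, we may assume that $[\si,\tau]$ is a window in a single $G_{i_0}$.

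Cover every $G_i$ by the interiors of countably many windows. Call a pair formed by an index $i$ and one of its windows a \emph{piece}. Number the pieces as $(i_m,[r_m,\rho_m])$, $m\ge1$, and let $(i_0,[\si,\tau])$ be piece $0$.

Write $dW=-dV+Z\,dB$, and let $v$ be the $dA$-density of the absolutely continuous part of $dV$. Since $W$ is a subsolution, the singular part is nonpositive, and $v\le\oF(s,y,Z)$ a.e.\ on $\{L<y<W\}$. Fix $\e>0$, and use \eqref{defF} with a rational $y$ just below $W_s$. For a.e.\ point of $(\si,\tau]$ we find $m\ge1$ with
\[r_m<s<\rho_m,\qquad v^{i_m}_s>v_s-\e,\qquad \one_{\{a_s>0\}}|Z^{i_m}_s-Z_s|<\e .\]
Let $H_m$ be the predictable set on which $m$ is the first such number. Given $n$, let $H_0:=(\si,\tau]\setminus(H_1\cup\dots\cup H_n)$ and $X:=\sum_{m=0}^n\int_\si^\cdot\one_{H_m}\,dY^{i_m}$. Then
\[dX-dW\le\sum_{m=0}^n\one_{H_m}\big((v-v^{i_m})\,dA+(Z^{i_m}-Z)\,dB\big).\]
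As $n\to\infty$, $H_0$ decreases to a null set. So, given $\delta\in(0,\eta/2)$, we can choose first $\e$ and then $n$ such that $\P\big(\sup_{[\si,\tau]}(X-W+W_\si)\ge\delta/2\big)<\delta/2$.

Finite unions of stochastic intervals form an algebra that generates the predictable $\si$-field. Approximate $H_1,\dots,H_n$ by such unions, intersect the $m$-th union with $(r_m,\rho_m]\cap(\si,\tau]$, and make the unions disjoint. Assign the remainder to piece $0$. The corresponding integrals converge to $X$ uniformly in probability. We may therefore assume that $X$ changes piece only at finitely many stopping times, and that
\[\pi:=\inf\{s\ge\si:X_s-W_s+W_\si\ge\delta\}\wedge\tau\quad\text{satisfies}\quad\P(\pi\ne\tau)<\delta .\]
On $[\si,\pi]$ we have $W_\si-\eta+X\le W-\eta+\delta<W-\eta/2$. So the process $W_\si-\eta+X$ lies below the price process whose increments it follows. Lemma \ref{glue} and (E3) give
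\[W_\si-\eta\le\cE_{\si,\pi}[W_\pi-\eta]+\delta\quad\text{on }\{\si<\tau\}.\]
Letting $\delta\to0$ and using (E5), we obtain \eqref{sub}.

\step{2} Suppose that the conclusion fails. Then for some rational $r$ and some $\eta>0$, the event $H:=\{\nu<r<\theta,\ W_r>W'_r+2\eta\}$ has positive probability. Let $\rho:=\inf\{s\ge r:W_s\le W'_s+2\eta\}$ on $H$, and $\rho:=r$ elsewhere.

On $H$ we have $\rho<\theta$, and $L\le W'<W\le U$ on $[r,\rho]$. So \eqref{sub} and its mirror image apply to $[r,\rho]$. On $H$ they give
\[W_r-\eta\le\cE_{r,\rho}[W_\rho-\eta]=\cE_{r,\rho}[W'_\rho+\eta]\le W'_r+\eta ,\]
a contradiction. \qed

\pf{Proposition \ref{one}} Let $\oF_*$ be the lower semicontinuous envelope of $\oF$. Since $\uF\le\oF$ and $\uF$ is lower semicontinuous, $\uF\le\oF_*$. For the converse, define for integers $n\ge1$
\[F^n(s,y,z):=\inf_{z'}\big\{\oF(s,y,z')+na_s|z-z'|^2\big\}.\]
By upper semicontinuity the infimum may be taken over $\mathbb Q^d$, so $F^n$ is measurable.

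Fix $j$ and a rational $y$. The set $\{Y^j<y<U,\ s<\tau_j\}$ is covered by countably many windows on each of which, for some constants $\e,\k>0$ and some $h\in L^1(dA)$,
\[Y^j<y-\e\qquad\text{and}\qquad|\oF(s,y,z)|\le h_s+\k a_s|z|^2 .\]
On such a window and for $n\ge2\k$, the formula $d\Gamma:=(F^n(s,y,Z^j)-v^j)\,dA$ defines a continuous process of finite variation. After a further subdivision we may assume that its variation is at most $\e$.

For a subwindow $[\si,\rho]$ put
\[D_s:=-\frac1{2n}\log\E\big[e^{-2n(\Gamma_\rho-\Gamma_s)}\big|\cF_s\big],\qquad s\in[\si,\rho].\]
Then $|D|\le\e$, $D_\rho=0$, and $dD=-d\Gamma+n|\zeta|^2ds+\zeta\,dB$ for some $\zeta$. The process $W:=Y^j+D$ stays below $y$ and has martingale integrand $Z^j+\zeta$. Its finite variation part satisfies
\[dV=\big(F^n(s,y,Z^j)-na|\zeta|^2\big)\,dA\le\oF(s,y,Z^j+\zeta)\,dA .\]
So $W$ is a subsolution on $[\si,\rho]$ with $W_\rho=Y^j_\rho$, and Proposition \ref{comp} gives $D\le0$.

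Since the subwindow is arbitrary, $e^{-2n\Gamma}$ is a submartingale. It is continuous and of finite variation, so it is nondecreasing. Hence $v^j\ge F^n(s,y,Z^j)$ a.e.\ on the window.

As $n\to\infty$, $F^n(s,y,\cdot)$ increases to the lower semicontinuous envelope of $\oF(s,y,\cdot)$, which is at least $\oF_*(s,y,\cdot)$. Thus, outside one predictable null set, $v^j\ge\oF_*(s,y,Z^j)$ for all $j$ and all rational $y\in(Y^j_s,U_s)$. By \eqref{defF} and lower semicontinuity, $\uF(s,y_0,z)\ge\oF_*(s,y,z)$ for rational $y>y_0$. Let $y\downarrow y_0$. \qed

\subsection{Proofs of the results in Section \ref{s2}}

\pf{Theorem \ref{main}} {\bf (existence)} Take $F:=\oF$. Then $F^*=\oF$, and $F_*=\uF$ by Proposition \ref{one}. By Proposition \ref{finite}, $(L,U,A,F)$ are characteristics. Assertions (1) and (2) are Propositions \ref{price} and \ref{comp}.

The first part of (3) follows from Proposition \ref{env}(3). If $L$ and $U$ are left-continuous at $\tau\in(0,T)$, then Proposition \ref{env}(1) and (E4) give $L_\tau\le\cE_{\tau,\tau}[\xi]\le U_\tau$. With Proposition \ref{env}(3), this gives the second part. The description of $L$ and $U$ in (4) follows from their definition and Proposition \ref{env}(1).

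\smallskip\noindent{\bf (uniqueness)} Let $(L,U,A',F')$ satisfy (1) and (2). Replace both clocks by $A+A'$, and multiply $a$, $v^i$, $F$ and $F'$ by the corresponding densities. Formula \eqref{defF} remains valid a.e., so we may assume $A=A'$.

By (1), $v^i\le(F')^*(s,y,Z^i)$ a.e.\ on $\{L<y<Y^i\}$ for rational $y$. Upper semicontinuity and \eqref{defF} give $\oF\le(F')^*$ outside a null set.

Suppose that equality fails on a set that is not null. The function $\oF$ is left-continuous in $y$. So, by measurable selection, there are rationals $y_1<y_2$ and a bounded predictable process $Z$ such that
\begin{equation}\label{strict}
(F')^*(s,y_2,Z_s)>\oF(s,y_1,Z_s)\quad\text{on a non-null subset of }\{L<y_1,\ y_2<U\}.
\end{equation}
On a short window $[r,\tau]$ as in Lemma \ref{track}, define $W$ by $W_r=\frac12(y_1+y_2)$ and $dW=-(F')^*(s,y_2,Z)\,dA+Z\,dB$. Since $W<y_2$, it is a subsolution for $F'$. By (1) and (2) for $F'$, we have $W_{\si_k}\le Y^\e_{\si_k}$ on $\{\si_k<\tau\}$.

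Sum these inequalities over $k$ and use Proposition \ref{price}. We get
\[\int_r^\tau(F')^*(s,y_2,Z)\,dA\le\int_r^\tau\oF(s,y_1,Z^\e)\,dA-\int_r^\tau(Z^\e-Z)\,dB .\]
Let $\e\to0$ along a subsequence. Lemma \ref{track} and Fatou's lemma, used as in Proposition \ref{price}, bound the left side by $\int_r^\tau\oF(s,y_1,Z)\,dA$. This holds for all short windows, which contradicts \eqref{strict}. The lower envelopes agree by symmetry. \qed

\pf{Corollary \ref{game}} For a writer's hedge we have $W_\gamma\ge Y_\gamma$, since $Y\le U$ before $\theta$. Theorem \ref{main}(2) gives $W_\nu\ge Y_\nu$. Since $U$ is lower semicontinuous, $Y_{\gamma^*}=U_{\gamma^*}$ on $\{\gamma^*<\theta\}$. So $(\gamma^*,Y)$ is a writer's hedge. The holder's side is symmetric. \qed

\pf{Proposition \ref{ex}} Let $g_n(s,z):=-\one_{\{B_s>0\}}\min(1,nz^+)$, which is Lipschitz in $z$. Let $(Y,Z)$ and $(Y',Z')$ be square-integrable solutions on $[\si,\tau]$ of the BSDEs with generators $g_n$ and $g_m$. Let $\e\ge2/(n\wedge m)$ and $\zeta:=Z-Z'-\e$.

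If $Z-Z'\ge\e/2$, then $g_n(s,Z)\le g_m(s,Z')$, as one sees by separating $Z'\ge0$ from $Z'<0$. Hence
\[g_n(s,Z)-g_m(s,Z')\le b\,\zeta,\qquad b:=-\tfrac2\e\one_{\{B>0,\ \zeta<0\}} .\]
So $Y-Y'-\e B$ is a submartingale under the measure that makes $\widetilde B=B-\int b\,ds$ a Brownian motion.

The drift $b$ acts only while $B>0$. Therefore $B_\si-B_\tau\le B_\si^++2\sup_{s\ge\si}|\widetilde B_s-\widetilde B_\si|$. The Cauchy--Schwarz and Doob inequalities and symmetry now give
\begin{equation}\label{est}
|Y_\si-Y'_\si|\le e^{2T/\e^2}\,\E\big[|Y_\tau-Y'_\tau|^2\big|\cF_\si\big]^{1/2}+\e\big(B_\si^++4\sqrt T\big).
\end{equation}
For a fixed contract, \eqref{est} shows that the $g_n$-price processes converge uniformly a.s. Let $\cE$ be the limit. It inherits the normalization, (E2)--(E4) and translation invariance. Axiom (E1) passes to the limit by \eqref{est}. Axiom (E5) follows from \eqref{est}, applied up to the smaller of the two maturities.

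Let $I:=\int_0^\cdot\one_{\{B_s>0\}}ds$. The process $I+B/n$ solves the BSDE with generator $g_n$. Compare it by \eqref{est} with the $g_n$-price process of $(T,I_T)$. Letting $n\to\infty$ and then $\e\to0$ shows that $I$ is a price process of $\cE$. So are $c$ and $I+c$ for all constants $c$. They all have $Z=0$, and the last assertion follows from Theorem \ref{main}(1). \qed

\appendix
\section{Appendix}

\begin{lemm}\label{stab}
Let $Y^n$ be uniformly bounded continuous semimartingales on a window $[r,\tau]$ that converge uniformly a.s.\ to $Y$. Suppose that $dV^n\le dC+\k|Z^n|^2ds$, where $\k>0$ and $C$ is continuous, adapted and increasing with $C_\tau-C_r\le1$. Then $Y$ is a semimartingale on $[r,\tau]$. Along a subsequence, a.s.,
\[\sum_n\int_r^\tau|Z^n-Z|^2ds<\infty\qquad\text{and}\qquad V^n-V^n_r\to V-V_r\ \text{ uniformly}.\]
\end{lemm}

\noindent{\bf Proof:} The processes $Q^n:=e^{2\k(Y^n+C-C_r)}$ are uniformly bounded submartingales, and so is their limit $Q$. Their compensators $S^n$ and $S$, started at $r$, are therefore bounded in $L^2$. Put $q_n:=\sup_{[r,\tau]}|Q^n-Q|$. It\^o's formula for $(Q^n-Q)^2$ gives
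\[4\k^2\,\E\int_r^\tau|Q^nZ^n-QZ|^2ds\le\E[q_n^2]+2\,\E\big[q_n(S^n_\tau+S_\tau)\big]\to0 .\]
The $Q^n$ are bounded away from zero, so $Z^n\to Z$ in $L^2(ds\otimes d\P)$. The stochastic integrals then converge uniformly in probability, and hence so do the increments of $V^n$. Pass to a subsequence. \qed

\pf{Lemma \ref{win}} (1) For rational $r$ let $\rho:=\inf\{s\ge r:s\notin G\}$, and let $\rho_n$ announce $\rho$. Then $[r,\rho_n\vee r]$ is a window in $G$. Cut it at the first time at which one of the given oscillations reaches $\e$. A point $s\in G$ is interior to the resulting window when $r<s$ is close to $s$ and $n$ is large.

(2) On $\{\si_k<\tau\}$ let $m_k$ be the first index $m$ such that $\si_k$ is interior to $I_m$. Let $\si_{k+1}$ be the minimum of $\tau$ and the right end of $I_{m_k}$. Elsewhere put $\si_{k+1}=\tau$. For a.e.\ $\omega$, finitely many of the interiors cover $[\si,\tau]$, so the indices $m_k$ are bounded. No index is used twice. Hence the sequence is stationary.

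(3) Apply (1) to each of the open sets, and (2) to a window in their union. On each event $\{m_k=m\}\in\cF_{\si_k}$, the process is a semimartingale between $\si_k$ and $\si_{k+1}$. The semimartingale property is local, and the claim follows. \qed

\end{document}
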